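\documentclass[reqno]{amsart}

\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rg}{rg}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\m{\mathfrak m}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\K{\mathcal K}
\def\W{\mathcal W}
\def\Ha{\mathcal H}
\def\Ve{\mathcal V_e}
\def\Dom{\mathcal D}
\def\scrH{\mathscr H}
\def\B{\mathscr B}
\def\trb{\mathscr T}
\def\agen{\mathfrak a}
\def\ngen{\mathfrak n}
\def\ext{\mathfrak e}
\def\Ext{\mathfrak E}
\def\Coef{\mathfrak C}
\def\bD{\mathbf D}
\def\bV{\mathbf V}
\def\bp{\mathbf p}
\def\eps{\varepsilon}
\def\open#1{\mathring{#1}}

\begin{document}

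\title[The Friedrichs extension on stratified spaces]{The Friedrichs extension for second order wedge operators on stratified spaces of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be the resolution of a compact stratified space of arbitrary depth. Let $A$ be a second order iterated wedge operator on $\M$ that is strongly elliptic and remains semibounded when a small inverse square potential is subtracted. We determine the domain of its Friedrichs extension. The domain has a filtration with one step for each singular stratum, ending in a weighted edge Sobolev space, and each step is described by a first order system of finite rank along the stratum. The indicial roots may vary, branch, and cross the weight line. When they avoid that line, each quotient is a weighted Sobolev space of variable order on the stratum, the trace maps have bounded right inverses, and their common kernel is the minimal domain. This covers the Dirichlet problem for strongly elliptic systems on polyhedra of any dimension. We also find the domain of the scalar Laplacian of an iterated wedge metric on any compact stratified pseudomanifold, with no condition on the links or the cone angles.
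\end{abstract}

\maketitle

\section{Introduction}

We determine in this paper the domain $\Dom_F$ of the Friedrichs extension of a second order elliptic wedge operator on a compact stratified space of any depth.

The model for such a description is an exact sequence
\begin{equation}\label{Resolution}
0\to\Dom_{\min}\to\Dom_F\xrightarrow{\gamma}\mathscr S_F\to0
\end{equation}
whose two ends are concrete function spaces. For isolated conical singularities it was obtained by Gil and Mendoza \cite{GiMe}, and $\mathscr S_F$ is then finite-dimensional. For a single smooth singular stratum it is the theorem of Krainer and Mendoza \cite{KrMe18}. There $\mathscr S_F$ is a Sobolev space of variable order \cite{KrMe15} of sections of a bundle of singular functions \cite{KrMe13}. Krainer and Mendoza point to iterated wedge operators on general stratified spaces, which go back to Cheeger \cite{Ch}, as the wider setting of the problem. That is the setting treated here.

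The earlier results in higher depth are of a different kind. Hartmann, Lesch, and Vertman \cite{HLV} show that the domains of Dirac and Laplace type operators are weighted edge Sobolev spaces, under a spectral gap condition that makes $\mathscr S_F$ vanish. Albin, Leichtnam, Mazzeo, and Piazza \cite{ALMP12,ALMP18} and Albin and Gell-Redman \cite{AGR} construct selfadjoint Fredholm realizations of Dirac type operators by imposing conditions stratum by stratum. For polyhedra, decompositions into vertex and edge singularities are classical in dimension three \cite{Dauge,MaRo}. Regularity and isomorphism theorems are known in all dimensions \cite{BMNZ,Dauge}, and Costabel and Dauge \cite{CoDa} treat variable exponents along a smooth edge. We know of no earlier identification of $\mathscr S_F$ in arbitrary depth when that space is not zero.

Two things stand in the way of iterating the theorem of \cite{KrMe18}. First, the indicial family at a stratum acts on a singular link, and its operator domain there changes with the base point. Second, the singular functions of a stratum, cut off in the usual way, need not belong even to the maximal domain. For instance, take a plane sector of opening $\pi\ell>\pi$ with polar coordinates $(x,z)$, and let
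\[
A=-\partial_x^2-x^{-1}\partial_x-x^{-2}\partial_z^2+\eps(1+x)\,x^{-2}\sin^{-2}(z/\ell)
\]
with small $\eps>0$. The leading singular function at the vertex is $\tau=x^{s/\ell}\sin^s(z/\ell)$, where $s(s-1)=\eps\ell^2$ and $s$ is close to $1$. Then $A\tau$ behaves like $z^{s-2}$ along an entire side of the sector, so it is not square integrable there.

Theorem~\ref{StructureTheorem} describes $\Dom_F$ and its norm under a single coercivity assumption. The operator need not be symmetric, and its indicial roots may cross the weight line. If they stay off that line, Theorem~\ref{ExactTheorem} gives \eqref{Resolution} with one sharp trace space for each stratum. Its case of depth one contains the exact sequence of \cite{KrMe18}. The coercivity assumption includes a Hardy inequality, which fails for the scalar Laplacian at strata of codimension two. Theorem~\ref{LaplaceTheorem} treats that operator without any such restriction. Operators of order higher than two are not considered.

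The proofs use no pseudodifferential calculus. The trace bundle, and the idea of measuring regularity by the endomorphism $x\partial_x$, are due to Krainer and Mendoza. From the theory of polyhedral domains \cite{Dauge,MaRo,NaPl} we take differentiation along the edge, operator pencils on variational spaces of the link, and the extension of edge coefficients by mollification. The weighted estimate in Lemma~\ref{Agmon} is Agmon's conjugation argument.

\section{Overview}\label{sec-Overview}

The stratified space is resolved to a manifold with corners $\M$ whose boundary hypersurfaces $\N_1,\dots,\N_k$ fiber over the resolved strata $\Y_1,\dots,\Y_k$. A stratum is listed before those in whose closure it lies. With defining functions $x_j$ for the $\N_j$ put
\[
r_0=1,\qquad r_j=x_1\cdots x_j,\qquad \rho=r_k .
\]
The function $r_j$ plays the role of the distance to the union of the first $j$ strata. Writing $L^2$ for the base Hilbert space, we filter the Friedrichs domain by
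\begin{equation}\label{Filtration}
\Dom_j=\Dom_F\cap r_j^2L^2,\qquad \Dom_F=\Dom_0\supset\Dom_1\supset\dots\supset\Dom_k .
\end{equation}
The last space is a weighted edge Sobolev space, so the problem is to pass from $\Dom_j$ to $\Dom_{j-1}$.

Fix $j$ and write $x=x_j$ and $\theta=x\partial_x$. Over $y\in\Y_j$ we consider the solutions
\begin{equation}\label{Singular}
\tau=\sum_{\zeta,l}x^\zeta\log^l(x)\,\phi_{\zeta,l}
\end{equation}
of the indicial equation, where the sum is finite and the coefficients lie in the \emph{form} domain of the link. Unlike the operator domain, that space does not depend on $y$. In our normalization the exponents that matter satisfy $0<\Re\zeta\le1$, and $\Re\zeta=1$ is the weight line. These solutions form vector bundles $\trb$, in general only locally on $\Y_j$. Let $\agen$ be the endomorphism by which $\theta$ acts on $\trb$, and let $\Phi\tau=\tau|_{x=1}$. Then $\tau(x)=\Phi x^\agen\tau$.

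The first step is a variation of constants. Modulo $r_j^2L^2$, every element of $\Dom_{j-1}$ has the form $\Phi c$ with a section $c(x,y)$ of $\trb$ for which
\[
c,\qquad x^{-1}(\theta-\agen)c,\qquad \partial_yc
\]
are square integrable with respect to $dx/x$ and a suitable weight on $\Y_j$. This is the space $\W_j$ of Section~\ref{sec-Main}.

The second step is the converse. For such a $c$ the section $A\Phi c$ need not lie in $L^2$, as the example above shows, but it lies in the dual of a weighted form domain. We can therefore solve
\[
(A+\lambda r_j^{-2})u'=A\Phi c,\qquad u'\in r_j^2L^2,
\]
for a fixed large $\lambda$. Then $A(\Phi c-u')=\lambda r_j^{-2}u'\in L^2$. So $\Ext_jc=\Phi c-u'$ belongs to $\Dom_{j-1}$ and has the same leading part at $\Y_j$ as $\Phi c$. This corrects the behavior at all higher strata at once, and it requires no knowledge of operator domains on the links.

Finally, if no root lies on the weight line, then $\lim_{x\to0}x^{-\agen}c$ exists, and a direct argument identifies the space of these limits.

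\section{Standing assumptions}\label{sec-Assumptions}

Let $\M$ be a compact manifold with fibered corners \cite{ALMP12,DLR}, and let $E\to\M$ be a Hermitian vector bundle. The bases $\Y_j$, taken connected, and the fibers $\Z_j$ of the boundary fibrations $\N_j\to\Y_j$ are again manifolds with fibered corners. The space $\Ve(\M)$ consists of the smooth vector fields tangent to the fibers of all these fibrations. It generates the algebra $\Diff_e^*(\M;E)$.

We fix compatible defining functions $x_j$ and collars $\{x_j<1\}\cong[0,1)\times\N_j$, see \cite[Section~1]{DLR}. Over each collar we identify $E$ with the pull-back of $E|_{\N_j}$. We use only the usual local normal form, which may be taken as part of the definition. Each $\Y_j$ is covered by open sets $U$ over which the collar is a product $[0,1)\times U\times\Z$, $\Z=\Z_j$, with $E$ pulled back from $\Z$. In such a \emph{product chart} $x=x_j$ is the first coordinate, and $x_i$ is a function on $U$ for $i<j$ and on $\Z$ for $i>j$. With
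\[
w=r_{j-1},\qquad \rho_\Z=x_{j+1}\cdots x_k,\qquad \rho=wx\rho_\Z,
\]
the module $\Ve(\M)$ is generated by $\Ve(\Z)$, $\rho_\Z\theta$, and $\rho_\Z x\Ve(U)$. Hence $Xx_j$ vanishes on $\N_j,\dots,\N_k$ for $X\in\Ve(\M)$, and
\begin{equation}\label{Lipschitz}
Xr_j=O(\rho).
\end{equation}

Let $\m_b$ be $\rho^{-1}$ times a smooth positive density. Let $L^2_b$ be the corresponding space of sections of $E$, and let $H^s_e$ consist of the sections $u$ with $\Diff^s_e\,u\subset L^2_b$. Test sections, meaning elements of $C_c^\infty(\open\M;E)$, are dense in $H^s_e$. We consider
\[
A=\rho^{-2}P,\quad P\in\Diff^2_e(\M;E),\qquad\text{in}\quad L^2:=\rho^{-1}L^2_b .
\]
Other weights are reduced to this one by conjugation with powers of the $x_j$. Norms and inner products without a subscript are those of $L^2$. The form $[u,v]=\langle Au,v\rangle$ is bounded on $\scrH=H^1_e$. In Sections \ref{sec-Main} and \ref{sec-Local} our only assumption is that
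\begin{equation}\label{Coercive}
\Re[u,u]\ge c\|u\|_\scrH^2-C\|u\|^2
\end{equation}
for some $c>0$ and all test sections $u$. By G\aa rding's inequality this says that $P$ is strongly elliptic up to the boundary as an edge operator, and that $\Re A-\eps\rho^{-2}$ is bounded below for some $\eps>0$. The Friedrichs extension \cite[Chapter~VI]{Kato} then has the domain
\[
\Dom_F=\{u\in\scrH:Au\in L^2\}.
\]
It has compact resolvent, because the inclusion $\scrH\subset L^2$ is compact.

If $A$ is any semibounded elliptic wedge operator, then $A+\eps\rho^{-2}$ satisfies \eqref{Coercive} for every $\eps>0$. Another example is a strongly elliptic system with smooth coefficients on the closure of a bounded Lipschitz polyhedron $\Omega\subset\R^n$. Here $\M$ is obtained by blowing up the faces in order of increasing dimension, and $\rho$ is comparable to the distance to $\partial\Omega$. The inequalities of G\aa rding and Hardy give \eqref{Coercive}, and $\Dom_F$ is $\{u\in H^1_0(\Omega):Au\in L^2(\Omega)\}$.

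\subsection*{The form near a stratum}
Fix $j$ and let $q=\dim\Y_j$. An edge metric on $\open\Y_j$ has bounded geometry; charts of unit size are obtained by rescaling Whitney boxes. So we can cover $\open\Y_j$, with bounded overlap, by charts $B_\nu\cong B=\{y\in\R^q:|y|<4\}$ with the following properties, all uniform in $\nu$.
\begin{itemize}
\item The $\partial_{y_i}$ and a smooth frame of $\Ve(\Y_j)$ are related by matrices that are bounded in $C^\infty$ together with their inverses.
\item For suitable constants $w_\nu,m_\nu>0$, the functions $w/w_\nu$ and $\m_b(\Y_j)/(m_\nu\,dy)$ and their reciprocals are bounded in $C^\infty$.
\item There is a partition of unity $\{\chi_\nu\}$, bounded in $C^\infty$, with $\supp\chi_\nu\subset\{|y|\le1\}$.
\end{itemize}
The $B_\nu$ can be taken as small as we like relative to a given finite open cover of the compact space $\Y_j$. In particular they lie in compact parts of finitely many product charts. Constants below never depend on $\nu$.

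On the link we use the spaces
\[
V=H^1_e(\Z;E),\qquad H=\rho_\Z^{-1}L^2_b(\Z;E),\qquad V\subset H\subset V^*,
\]
where $V^*$ is the antidual. The inclusions are dense and compact. Put $Q=(0,1)\times B$. We write $L^2_b(Q;\cdot)$, $\|\cdot\|_b$, and $\langle\cdot,\cdot\rangle_b$ for vector-valued $L^2$ spaces with respect to $x^{-1}dx\,dy$, their norms, and their inner products. A section $u$ over $Q\times\Z$ is viewed as a function on $Q$, with values in $H$ unless stated otherwise. Let
\[
\bD u=(u,\theta u,x\partial_yu),\qquad\text{with values in }\ \bV=V\oplus H\oplus H^q .
\]
Let $\Ha(Q)=\{u:\bD u\in L^2_b(Q;\bV)\}$, and let $\Ha_c(Q)$ consist of its elements with compact support in $[0,1)\times B$. By the description of $\Ve(\M)$, the norms taken over $(0,1)\times B_\nu\times\Z$ satisfy
\begin{equation}\label{LocalNorms}
\|u\|_\scrH^2\asymp m_\nu\|\bD u\|_b^2,\qquad \|u\|^2\asymp m_\nu w_\nu^2\|xu\|_b^2 .
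\end{equation}
Write $P$ as a sum of terms $X^\star p\,X'$, where $p$ is smooth and each of $X,X'$ is a generator of $\Ve(\M)$ or the identity. This gives
\begin{equation}\label{LocalForm}
[u,v]=m_\nu\langle\bp\,\bD u,\bD v\rangle_b
\end{equation}
when $u$ or $v$ is in $\Ha_c(Q)$, with $\bp$ bounded in $C^\infty([0,1)\times B;\mathscr L(\bV))$. From \eqref{Coercive} we get
\begin{equation}\label{LocalGarding}
\Re\langle\bp\,\bD u,\bD u\rangle_b\ge c\|\bD u\|_b^2-C\|xu\|_b^2,\qquad u\in\Ha_c(Q).
\end{equation}

The next lemma shows that \eqref{Coercive} is a condition on symbols. After Fourier transformation in $y$, the left side of \eqref{Frozen} is the quadratic form of the normal family of $A$.

\begin{lemma}\label{Symbolic}
The operator $A$ satisfies \eqref{Coercive} if and only if it is strongly elliptic in $\open\M$ and, for every $j$ and $y_0\in\open\Y_j$, there is $c>0$ such that
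\begin{equation}\label{Frozen}
\Re\langle\bp(0,y_0)\bD u,\bD u\rangle_b\ge c\|\bD u\|_b^2,\qquad u\in C_c^\infty(\R_+\times\R^q;V).
\end{equation}
In that case $c$ can be chosen independent of $y_0$.
\end{lemma}

\begin{proof}
The necessity of strong ellipticity is classical. To obtain \eqref{Frozen}, apply \eqref{LocalGarding} to $t^{q/2}u(tx,t(y-y_0))$ and let $t\to\infty$.

Conversely, the conditions give \eqref{Coercive} for sections supported in a small interior ball, or in a set $\{x<\eps,\ |y-y_0|<\eps\}\times\Z$ with small $\eps$. Finitely many of these sets cover $\M$. Using cut-off functions of $(x,y)$ on the latter sets, we obtain subordinate functions $\varphi_i$ with $\sum\varphi_i^2=1$ and $X\varphi_i=O(\rho)$ for $X\in\Ve(\M)$. Then $[u,u]-\sum[\varphi_iu,\varphi_iu]=O(\|u\|_\scrH\|u\|)$, and \eqref{Coercive} follows.
\end{proof}

In depth one the assumptions of \cite{KrMe18} imply \eqref{Frozen}. Indeed, at a nonzero covector the form of the normal family is nonnegative. It is Fredholm by ellipticity and the absence of roots on $\Re\zeta=0$. Its kernel lies in the kernel of the Friedrichs extension of the normal operator, which is assumed there to be trivial. So the form is positive definite, and it is uniformly so by homogeneity.

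\subsection*{Trace bundles}
The indicial family $P_y(\zeta)$, $y\in\Y_j$, is the restriction of $x^{-\zeta}Px^\zeta$ to the fiber of $\N_j$ over $y$. Boundary points of $\Y_j$ are included. We regard it as a pencil
\[
P_y(\zeta)=P_0+\zeta P_1+\zeta^2P_2:V\to V^*,
\]
which depends smoothly on $y$ in each product chart. On $B_\nu$ we have
\begin{equation}\label{Pencil}
\langle P_y(\zeta)\phi,\psi\rangle_{V^*,V}=\big\langle\bp(0,y)(\phi,\zeta\phi,0),(\psi,-\bar\zeta\psi,0)\big\rangle_\bV
\end{equation}
up to a positive density factor. That factor is bounded in $C^\infty$ along with its reciprocal and does not affect solutions, so we suppress it. Note that $P_2$ extends to a bounded operator on $H$. An \emph{indicial root} is a $\zeta$ for which $P_y(\zeta)$ is not invertible.

Let $\beta>0$, and let $U\subset\Y_j$ be an open set over which there is no root with $\Re\zeta=\beta$. For $y\in U$ let $\trb_y$ be the space of solutions \eqref{Singular} of $P_y(\theta)\tau=0$ with $\phi_{\zeta,l}\in V$ and $0<\Re\zeta<\beta$. Define $\agen$ and $\Phi$ as in Section~\ref{sec-Overview}.

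\begin{lemma}\label{PencilLemma}
\begin{enumerate}[\rm(a)]
\item There are no roots on $\Re\zeta=0$, and for each $y$ there are only finitely many in any strip $|\Re\zeta|\le R$. For large $|\Im\zeta|$ in such a strip, $\|P_y(\zeta)^{-1}\|_{V^*\to H}\le C|\zeta|^{-1}$ uniformly in $y$.
\item The spaces $\trb_y$ form a smooth vector bundle $\trb\to U$ of finite rank. In a product chart, $\agen$ and $\Phi:\trb\to V$ are smooth. There are also smooth maps $\Psi_1:V\to\trb$ and $\Psi_2:V^*\to\trb$ such that
\begin{equation}\label{Intertwine}
(\zeta-\agen)(\Psi_1+\zeta\Psi_2P_2)=\Psi_2P_y(\zeta)
\end{equation}
and such that
\begin{equation}\label{Regular}
R_y(\zeta)=P_y(\zeta)^{-1}-\Phi(\zeta-\agen)^{-1}\Psi_2
\end{equation}
is holomorphic in $0\le\Re\zeta\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In \eqref{Frozen} take $u=\eps^{q/2}\psi(\eps y)h(x)\phi$ and let $\eps\to0$. Then let the Mellin transform of $h$ concentrate at $it$. This gives
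\[
\Re\langle P_y(it)\phi,\phi\rangle_{V^*,V}\ge c\|\phi\|_t^2,\qquad \|\phi\|_t^2=\|\phi\|_V^2+t^2\|\phi\|_H^2,
\]
for $y\in\open\Y_j$, and by continuity for all $y\in\Y_j$. Replacing $it$ by $s+it$ with $|s|\le R$ changes the left side by at most $C_R\|\phi\|_t\|\phi\|_H\le C_R|t|^{-1}\|\phi\|_t^2$. The Lax--Milgram lemma gives invertibility for $s=0$, and also for large $|t|$, with $\|\phi\|_t\le C\|P_y(s+it)\phi\|_{V^*}$. This implies the stated bound. Since $P_y(\zeta)-P_y(0)$ is compact, $P_y(\zeta)^{-1}$ is meromorphic with principal parts of finite rank.

(b) Define the linear pencil $L(\zeta)=\zeta L_1-L_0:V\oplus V\to V\oplus V^*$ by
\[
L(\zeta)(\phi_0,\phi_1)=(\zeta\phi_0-\phi_1,\ P_0\phi_0+P_1\phi_1+\zeta P_2\phi_1).
\]
It is invertible exactly when $P_y(\zeta)$ is, and
\begin{equation}\label{Linearize}
L(\zeta)(\phi,\zeta\phi)=(0,P_y(\zeta)\phi).
\end{equation}
Let $\Gamma$ be the boundary of the rectangle $0\le\Re\zeta\le\beta$, $|\Im\zeta|\le T$, with $T$ large. Put $\Psi=(2\pi i)^{-1}\int_\Gamma L(\zeta)^{-1}d\zeta$. This operator has finite rank and is smooth in $y$.

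The spectral decomposition theorem for linear pencils \cite[Theorem~IV.1.1]{GGK} states the following. The operators $\Pi=\Psi L_1$ and $\Pi'=L_1\Psi$ are projections, and $L_0,L_1$ map $\rg\Pi$ to $\rg\Pi'$ and $\ker\Pi$ to $\ker\Pi'$. Between the kernels, $L(\zeta)$ is invertible on and inside $\Gamma$. Between the ranges, $L_1$ is invertible with inverse $\Psi$, and $L(\zeta)=L_1(\zeta-\tilde\agen)$ for an endomorphism $\tilde\agen$ of $\rg\Pi$ with spectrum inside $\Gamma$. Consequently $\Psi L(\zeta)=(\zeta-\tilde\agen)\Psi L_1$, and $L(\zeta)^{-1}-(\zeta-\tilde\agen)^{-1}\Psi$ is holomorphic on and inside $\Gamma$.

If $\tau\in\trb_y$, then $L(\theta)(\tau,\theta\tau)=0$. The component of $(\tau,\theta\tau)$ in $\ker\Pi$ vanishes. Otherwise the coefficient of the highest power of $\log x$ accompanying some $x^\zeta$ would be a null vector of $L(\zeta)$ in $\ker\Pi$. Conversely, for $\xi\in\rg\Pi$ the function $x^{\tilde\agen}\xi$ is annihilated by $L(\theta)$, so it equals $(\tau,\theta\tau)$ with $\tau\in\trb_y$. Thus $\tau\mapsto(\tau,\theta\tau)|_{x=1}$ identifies $\trb$ with the smooth bundle $\rg\Pi$, $\agen$ with $\tilde\agen$, and $\Phi$ with the first component. Writing $\Psi=(\Psi_1,\Psi_2)$ and using \eqref{Linearize}, we obtain \eqref{Intertwine} and \eqref{Regular}.

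The smooth structure does not depend on the product chart. By interior elliptic regularity, smooth sections are smooth functions on $\R_+\times U\times\open\Z$. Conversely, such a section has smooth coefficients in a frame, because finitely many point evaluations separate the elements of a fiber.
\end{proof}

\section{The main result}\label{sec-Main}

Let $A$ satisfy \eqref{Coercive}. The spaces $\Dom_j$ of \eqref{Filtration} are complete for the norms $\|Au\|+\|r_j^{-2}u\|$. Interior elliptic estimates on the Whitney boxes of $\M$ give
\[
\Dom_k=\rho H^2_e(\M;E).
\]
Fix $\omega\in C_c^\infty([0,1/2))$ with $\omega=1$ near $0$.

By Lemma~\ref{PencilLemma} we can choose, for each $j$, finitely many open sets $U_\alpha\subset\Y_j$ and numbers $\beta_\alpha\ge1$ such that no root over $U_\alpha$ has real part $\beta_\alpha$. We can also arrange that the interiors of compact sets $K_\alpha\subset U_\alpha$ cover $\Y_j$. Let $\trb_{j,\alpha}\to U_\alpha$ be the corresponding trace bundles. Let $\W_{j,\alpha}$ be the space of sections $c(x,y)$ of $\trb_{j,\alpha}$ on $(0,1)\times U_\alpha$ that vanish outside $(0,1/2]\times K_\alpha$ and satisfy
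\begin{equation}\label{WNorm}
\|c\|_{\W_{j,\alpha}}^2=\iint\Big(|c|^2+\big|x^{-1}(\theta-\agen)c\big|^2+|\nabla^ec|^2\Big)\,w^{-2}\,\frac{dx}{x}\,\m_b(\Y_j)<\infty .
\end{equation}
Here $\nabla^e$ is the covariant derivative along $\Ve(\Y_j)$, and any smooth metric and connection may be used. Put $\W_j=\bigoplus_\alpha\W_{j,\alpha}$. For $c=(c_\alpha)\in\W_j$, the sum $\Phi c=\sum\Phi c_\alpha$ is a section of $E$ supported in the collar of $\N_j$.

\begin{theorem}\label{StructureTheorem}
For $j=1,\dots,k$ there are bounded operators
\[
\Ext_j:\W_j\to\Dom_{j-1},\qquad \Coef_j:\Dom_{j-1}\to\W_j
\]
such that
\[
\Ext_j-\Phi:\W_j\to r_j^2L^2\qquad\text{and}\qquad I-\Ext_j\Coef_j:\Dom_{j-1}\to\Dom_j
\]
are bounded. For $c\in\W_{j,\alpha}$ one has $\Ext_jc\in\Dom_j$ if and only if $c/(wx)$ is square integrable for $x^{-1}dx\,\m_b(\Y_j)$. The operator
\begin{equation}\label{Synthesis}
\begin{bmatrix}\iota&\Ext_1&\cdots&\Ext_k\end{bmatrix}:\rho H^2_e(\M;E)\oplus\W_1\oplus\dots\oplus\W_k\to\Dom_F,
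\end{equation}
where $\iota$ is the inclusion, is bounded and has a bounded right inverse.
\end{theorem}

We call $\Y_j$ \emph{nonresonant} if no root over $\Y_j$ lies on the line $\Re\zeta=1$. In that case we take the single set $U_\alpha=K_\alpha=\Y_j$ with $\beta_\alpha=1$, and we obtain a bundle $\trb_j\to\Y_j$. For a section supported in $\{|y|\le1\}\subset B_\nu$, written in one of finitely many smooth local frames of $\trb_j$, put
\begin{equation}\label{Slobodeckij}
\|\tau\|_{1-\agen}^2=\int|\tau|^2dy+\int_{|h|<1}\int\Big|\,|h|^{\agen(y)-1}\big(\tau(y+h)-\tau(y)\big)\Big|^2dy\,\frac{dh}{|h|^q}.
\end{equation}
The second term is absent if $q=0$. The \emph{trace space} $\B_j=wH_e^{1-\agen}(\Y_j;\trb_j)$ is defined by the norm
\[
\|\tau\|_{\B_j}^2=\sum_\nu m_\nu w_\nu^{-2}\|\chi_\nu\tau\|_{1-\agen}^2 .
\]
A section $\tau$ of $\trb_j$ is a family of singular functions \eqref{Singular}, so $\omega\tau=\Phi(\omega x^\agen\tau)$ is a section of $E$ on $\M$.

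\begin{theorem}\label{ExactTheorem}
Let $\Y_j$ be nonresonant. For each $u\in\Dom_F$ there is a unique section $\gamma_ju$ of $\trb_j$ such that $u-\omega\gamma_ju\in r_j^2L^2$ over every compact subset of $\open\Y_j$. The sequence of bounded operators
\begin{equation}\label{Exact}
0\to\Dom_j\xrightarrow{\iota}\Dom_{j-1}\xrightarrow{\gamma_j}\B_j\to0
\end{equation}
is exact, and $\gamma_j$ has a bounded right inverse $S_j$.

If all $\Y_j$ are nonresonant, then $\Dom_j=\ker\gamma_1\cap\dots\cap\ker\gamma_j$ is closed in $\Dom_F$, the minimal domain is $\Dom_{\min}=\rho H^2_e(\M;E)$, and
\begin{equation}\label{Isomorphism}
\begin{bmatrix}\iota&S_1&\cdots&S_k\end{bmatrix}:\rho H^2_e(\M;E)\oplus\B_1\oplus\dots\oplus\B_k\to\Dom_F
\end{equation}
is a topological isomorphism.
\end{theorem}

Thus \eqref{Resolution} holds with $\gamma=(\gamma_1,\dots,\gamma_k)$. Its range $\mathscr S_F$ consists of the families
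\[
\tau_j=\sigma_j+\sum_{i<j}\gamma_jS_i\sigma_i,\qquad \sigma_j\in\B_j .
\]
These are the compatibility conditions between traces on adjacent strata. The theorem shows that $\B_j$ does not depend on the charts and frames used to define it. In the situation of \cite{KrMe18}, our $\gamma_1$ agrees with the trace map of that paper on the core found there, hence on all of $\Dom_F$. So $\B_1$ is then the space denoted there by $H^{2-\mathfrak g}(\Y;\trb_F)$, with $\mathfrak g=1+\agen$.

\begin{corollary}\label{Maximal}
If $A$ is symmetric and all $\Y_j$ are nonresonant, then the pairing $\langle Av,u\rangle-\langle v,Au\rangle$ identifies $\Dom_{\max}/\Dom_F$ with the dual of $\B_1\oplus\dots\oplus\B_k$.
\end{corollary}

\begin{corollary}\label{Core}
Whether or not the $\Y_j$ are nonresonant, the test sections and the sections $\Ext_j(\omega x^\agen\tau)$ with $\tau\in C_c^\infty(U_\alpha\cap\open\Y_j;\trb_{j,\alpha})$ span a dense subspace of $\Dom_F$. One has $\Dom_F=\Dom_{\min}$ if and only if there is no root with $0<\Re\zeta<1$ over any $\Y_j$.
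\end{corollary}

The proofs rest on the following local statements, which are established in Section~\ref{sec-Local}. Fix a chart $B_\nu$ and a trace bundle over it with $\beta\ge1$. Let $\W$ be the space of sections $c$ on $Q$, supported in $\{x\le1/2,\ |y|\le2\}$, with finite norm
\[
\|c\|_\W=\|c\|_b+\|x^{-1}(\theta-\agen)c\|_b+\|\partial_yc\|_b .
\]

\begin{proposition}\label{LocalProp}
\begin{enumerate}[\rm(a)]
\item Let $u\in\Ha(Q)$ and $f\in L^2_b(Q;H)$ satisfy
\begin{equation}\label{WeakEq}
\langle\bp\,\bD u,\bD v\rangle_b=\langle f,xv\rangle_b,\qquad v\in\Ha_c(Q).
\end{equation}
Then there is $c\in\W$, supported in $\supp(\omega\chi_\nu)$ and depending linearly on $u$, with
\[
\|c\|_\W+\|x^{-1}(\omega\chi_\nu u-\Phi c)\|_b\le C\big(\|\bD u\|_b+\|f\|_b\big).
\]
\item If $c\in\W$, then $\|\bD\Phi c\|_b\le C\|c\|_\W$, and for all test sections $v$
\[
|\langle\bp\,\bD\Phi c,\bD v\rangle_b|\le C\|c\|_\W\|\bD(xv)\|_b .
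\]
Moreover, $\Phi c\in xL^2_b(Q;H)$ if and only if $c\in xL^2_b(Q;\trb)$.
\item Let $\beta\le1$. If $c\in\W$ is supported in $|y|\le1$, then $\gamma c=\lim_{x\to0}x^{-\agen}c$ exists in $L^2(B)$, and
\[
\|\gamma c\|_{1-\agen}+\|x^{-1}(c-\omega x^\agen\gamma c)\|_b\le C\|c\|_\W .
\]
One has $\gamma c=0$ if and only if $c\in xL^2_b$. There is a linear map $\ext$ with $\gamma\ext\tau=\tau$ and $\|\ext\tau\|_\W\le C\|\tau\|_{1-\agen}$ for $\tau$ supported in $|y|\le1$.
\item Every $c\in\W$ supported in $|y|\le1$ is a limit in $\W$ of elements $c'+\omega x^\agen\tau$, where $c'$ vanishes near $x=0$ and $\tau$ is smooth. If all eigenvalues of $\agen$ have real part at least $1$, one can take $\tau=0$.
\end{enumerate}
\end{proposition}

In part (c) we also allow bundles with $\beta<1$; this is used for Corollary~\ref{Core}.

The global ingredient is the next lemma. Let $\K_j$ be the completion of the test sections for the norm $(\|u\|^2_\scrH+\|r_j^{-1}u\|^2)^{1/2}$. At present $\K_j=\scrH$, but the distinction will matter in Section~\ref{sec-Laplace}.

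\begin{lemma}\label{Agmon}
Let $\lambda$ be large. Suppose the distribution $F$ satisfies $|\langle F,v\rangle|\le M\|r_jv\|_{\K_j}$ for all test sections $v$. Then $(A+\lambda r_j^{-2})u'=F$ has a unique solution $u'\in r_j\K_j$, and $\|r_j^{-1}u'\|_{\K_j}\le CM$. Furthermore, $\Dom_j\subset r_j\K_j$ continuously.
\end{lemma}

\begin{proof}
Write $r=r_j$. By \eqref{Lipschitz}, $\|r^{-1}(Xr)h\|_{L^2_b}\le C\|r^{-1}h\|$ for $X\in\Ve(\M)$. Hence
\[
\big|[rh,r^{-1}v]-[h,v]\big|\le C\big(\|h\|_{\K_j}\|r^{-1}v\|+\|r^{-1}h\|\,\|v\|_{\K_j}\big).
\]
Together with \eqref{Coercive}, this shows that the form
\[
[rh,r^{-1}v]+\lambda\langle r^{-1}h,r^{-1}v\rangle=\big\langle(A+\lambda r^{-2})rh,\ r^{-1}v\big\rangle
\]
is bounded and coercive on $\K_j$ for large $\lambda$. The first claim is the Lax--Milgram lemma for the functional $v\mapsto\langle F,r^{-1}v\rangle$, with $u'=rh$. Note that $r\K_j\subset\scrH\cap r^2L^2$.

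Now let $u\in\Dom_j$ and $F=(A+\lambda r^{-2})u\in L^2$. Since $\|v\|\le\|rv\|_{\K_j}$, the first part gives a solution $u'\in r\K_j$. The difference $d=u-u'$ lies in $\scrH$ and satisfies $Ad=-\lambda r^{-2}d\in L^2$. So $[d,d]+\lambda\|r^{-1}d\|^2=0$, and $d=0$ for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{StructureTheorem}]
Take the charts so small that each $B_\nu$ lies in some $K_\alpha$, and that the charts meeting $K_\alpha$ lie in a fixed compact subset of $U_\alpha$. By \eqref{LocalNorms} and bounded overlap,
\begin{equation}\label{Sums}
\begin{gathered}
\sum_\nu m_\nu w_\nu^{-2}\|\bD u\|_b^2\le C\|r_{j-1}^{-1}u\|_{\K_{j-1}}^2,\\
\sum_\nu m_\nu w_\nu^{2}\|\bD(xv)\|_b^2\le C\|r_jv\|_{\K_j}^2,
\end{gathered}
\end{equation}
where the $\nu$th term is computed over $B_\nu$. Over $B_\nu$ we also have
\begin{equation}\label{WeightedNorms}
\|r_{j-1}^{-2}u\|^2\asymp m_\nu w_\nu^{-2}\|xu\|_b^2,\qquad \|r_j^{-2}u\|^2\asymp m_\nu w_\nu^{-2}\|x^{-1}u\|_b^2 .
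\end{equation}
Finally, \eqref{WNorm} is comparable to $\sum_\nu m_\nu w_\nu^{-2}\|\chi_\nu c\|_\W^2$.

\emph{The operator $\Ext_j$.} Let $c\in\W_{j,\alpha}$. Apply Proposition~\ref{LocalProp}(b) to each $\chi_\nu c$ and sum. This shows that $\Phi$ is bounded from $\W_{j,\alpha}$ to $\scrH\cap r_{j-1}^2L^2$. By \eqref{LocalForm}, the Cauchy--Schwarz inequality, and \eqref{Sums},
\[
|[\Phi c,v]|\le C\sum_\nu m_\nu\|\chi_\nu c\|_\W\|\bD(xv)\|_b\le C\|c\|_{\W_{j,\alpha}}\|r_jv\|_{\K_j}.
\]
Let $u'$ be given by Lemma~\ref{Agmon} with $F=A\Phi c$, and put $\Ext_jc=\Phi c-u'$. Then $u'\in\scrH\cap r_j^2L^2$ and $A\Ext_jc=\lambda r_j^{-2}u'\in L^2$, with norms controlled by that of $c$. This proves the mapping properties of $\Ext_j$ and $\Ext_j-\Phi$. The definition does not involve $K_\alpha$, which may be replaced by any larger compact subset of $U_\alpha$.

It follows that $\Ext_jc\in\Dom_j$ if and only if $\Phi c\in r_j^2L^2$. By \eqref{WeightedNorms} and the uniform estimate \eqref{Injective} below, this holds if and only if $c/(wx)$ is square integrable.

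\emph{The operator $\Coef_j$.} Let $u\in\Dom_{j-1}$. Since $[u,v]=\langle Au,v\rangle$ for $v\in\scrH$, formulas \eqref{LocalNorms} and \eqref{LocalForm} show that $u$ satisfies \eqref{WeakEq} over each $B_\nu$, with right sides $f_\nu$ such that
\[
\sum_\nu m_\nu w_\nu^{-2}\|f_\nu\|_b^2\le C\|Au\|^2 .
\]
By Lemma~\ref{Agmon}, the first sum in \eqref{Sums} is at most $C\|u\|^2_{\Dom_{j-1}}$. Assign to each $\nu$ an index $\alpha$ with $B_\nu\subset K_\alpha$, and let $c_\nu$ be the section of $\trb_{j,\alpha}$ given by Proposition~\ref{LocalProp}(a). Let the $\alpha$th component of $\Coef_ju$ be the sum of the $c_\nu$ assigned to $\alpha$. Then $\Coef_j$ is bounded. By \eqref{WeightedNorms}, the section
\[
u-\Phi\Coef_ju=(1-\omega)u+\sum_\nu(\omega\chi_\nu u-\Phi c_\nu)
\]
has norm at most $C\|u\|_{\Dom_{j-1}}$ in $r_j^2L^2$. The same is then true of $u-\Ext_j\Coef_ju$. Since this section belongs to $\Dom_F$, it belongs to $\Dom_j$.

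For a right inverse of \eqref{Synthesis}, put $u_0=u$, $c_j=\Coef_ju_{j-1}$, and $u_j=u_{j-1}-\Ext_jc_j$. Then $u=u_k+\sum\Ext_jc_j$ with $u_k\in\rho H^2_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ExactTheorem}]
A nonzero function \eqref{Singular} whose exponents satisfy $\Re\zeta<1$ does not belong to $xL^2(dx/x;H)$ near $x=0$. This gives the uniqueness of $\gamma_ju$. Proposition~\ref{LocalProp}(a) applies in each single chart to every $u\in\Dom_F$, and by part (c) the section $\gamma_ju=\sum_\nu\gamma c_\nu$ has the required property.

Summing the estimates in (c) shows that $\gamma:\W_j\to\B_j$ is bounded and that $\Phi c-\omega\gamma c\in r_j^2L^2$ for $c\in\W_j$. Hence $\gamma_j=\gamma\Coef_j$ is bounded from $\Dom_{j-1}$ to $\B_j$, and $u-\omega\gamma_ju\in r_j^2L^2$ globally for $u\in\Dom_{j-1}$. So the kernel of $\gamma_j$ in $\Dom_{j-1}$ is $\Dom_j$. Also $\gamma_j\Ext_j=\gamma$, and therefore
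\[
S_j\tau=\Ext_j\sum_\nu\ext(\chi_\nu\tau)
\]
is a bounded right inverse.

Suppose all $\Y_j$ are nonresonant. Each $\Dom_j$ is then closed in $\Dom_{j-1}$. By the open mapping theorem and induction, its norm is equivalent to the graph norm. Test sections are dense in $\Dom_k=\rho H_e^2$, so $\Dom_k=\Dom_{\min}$. Iterating the split sequences \eqref{Exact} gives the description of $\Dom_j$ and the isomorphism \eqref{Isomorphism}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Maximal}]
This is the standard argument of extension theory, cf.\ \cite{Grubb}. We may assume $A\ge1$. For $u\in\Dom_{\max}$ the pairing is a continuous functional of $v\in\Dom_F$ that vanishes on $\Dom_{\min}$. By selfadjointness it is zero exactly when $u\in\Dom_F$. Every continuous functional on $\Dom_F$ has the form $\langle Av,u\rangle$ with $u\in L^2$, and it vanishes on $\Dom_{\min}$ exactly when $Au=0$. So $\Dom_{\max}/\Dom_F$ is dual to $\Dom_F/\Dom_{\min}$, and \eqref{Isomorphism} applies.
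\end{proof}

\begin{proof}[Proof of Corollary~\ref{Core}]
The series $\sum_\nu\chi_\nu c$ converges in $\W_{j,\alpha}$. By Proposition~\ref{LocalProp}(d) and Theorem~\ref{StructureTheorem}, the space $\Dom_j$ and the sections $\Ext_j(\omega x^\agen\tau)$ therefore span a dense subspace of $\Dom_{j-1}$. If there is no root in the open strip, then $\Dom_j$ alone is dense in $\Dom_{j-1}$. Descending induction on $j$ gives the first claim and one half of the second.

Suppose there is a root in the open strip. By continuity of the projection $\Pi$ there is one over a point $y_0\in\open\Y_j$. Take a small chart about $y_0$ with $\chi_\nu(y_0)\ne0$. Over it, $\trb_{j,\alpha}$ has a nonzero spectral summand $\trb'$ corresponding to $0<\Re\zeta<\beta'$ for some $\beta'<1$. For $u\in\Dom_F$ let $\gamma'u$ be $\gamma$ applied to the $\trb'$-component of $c_\nu$. By Proposition~\ref{LocalProp}(a)--(c), the map $\gamma'$ is continuous on $\Dom_F$ and vanishes on test sections. It sends $\Ext_j(\omega x^\agen\tau)$ to $\chi_\nu\tau$ when $\tau$ is a section of $\trb'$. Hence $\Dom_F\ne\Dom_{\min}$.
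\end{proof}

\section{Analysis near a stratum}\label{sec-Local}

We now prove Proposition~\ref{LocalProp}. The link enters only through the pair $V\subset H$, and the operator only through the bounds on $\bp$, inequality \eqref{LocalGarding}, and Lemma~\ref{PencilLemma}. The constants are uniform in $\nu$ because the base point of the indicial family stays in a compact subset of some $U_\alpha$. Write
\[
\bp=\bp_0(y)+x\bp_1(x,y),\qquad \bD=\bD_0+x\bD_1,
\]
where $\bD_0u=(u,\theta u,0)$ and $\bD_1u=(0,0,\partial_yu)$. By \eqref{Pencil}, the form $\langle\bp_0\bD_0u,\bD_0v\rangle_b$ is the weak form of $P_y(\theta)u$. Let $Q'=(0,3/4)\times\{|y|<3\}$.

\begin{lemma}\label{Reduction}
Let $u$ satisfy \eqref{WeakEq}. Then on $Q'$ we have $\bD\partial_yu\in L^2_b$ and
\begin{equation}\label{IndicialEq}
P_y(\theta)u=xg_0+\theta(xg_1),\qquad g_0\in L^2_b(Q';V^*),\quad g_1,\ x\partial_yg_1\in L^2_b(Q';H).
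\end{equation}
The $g_i$ depend linearly on $u$, and all these norms are at most $CM$, where $M=\|\bD u\|_b+\|xu\|_b+\|f\|_b$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty([0,1)\times B)$ equal $1$ on $Q'$, and put $u_1=\varphi u$. We have $[\bD,\varphi]u=x(0,u\,\partial_x\varphi,u\,\partial_y\varphi)$. Using \eqref{WeakEq} with $\varphi v$ in place of $v$, we get
\[
\langle\bp\,\bD u_1,\bD v\rangle_b=\langle f_1,xv\rangle_b+\langle F,\bD v\rangle_b,\qquad F=\bp\,[\bD,\varphi]u,
\]
where $\|f_1\|_b+\|\partial_yF\|_b\le CM$. Let $\delta_h$ be a difference quotient in one of the $y$-variables. It commutes with $\bD$. Take $v=\delta_{-h}\delta_hu_1$, and note that $\|xv\|_b\le\|\bD\delta_hu_1\|_b$. Moving $\delta_{-h}$ to the other side gives
\[
|\langle\bp\,\bD\delta_hu_1,\bD\delta_hu_1\rangle_b|\le CM\|\bD\delta_hu_1\|_b .
\]
Since $\|x\delta_hu_1\|_b\le CM$, inequality \eqref{LocalGarding} yields $\|\bD\delta_hu_1\|_b\le CM$. This proves the first claim.

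For $v\in C_c^\infty(Q';V)$, equation \eqref{WeakEq} reads
\begin{equation}\label{Expanded}
\langle\bp_0\bD_0u,\bD_0v\rangle_b=\langle f,xv\rangle_b-\langle\bp\,\bD u,x\bD_1v\rangle_b-\langle xG,\bD_0v\rangle_b,
\end{equation}
where $G=\bp_1\bD u+\bp_0\bD_1u$. By the first claim, integration by parts in $y$ turns the second term on the right into $\langle f_2,xv\rangle_b$ with $\|f_2\|_b\le CM$. The first claim also gives $\|G\|_b+\|x\partial_yG\|_b\le CM$ on $Q'$. So \eqref{IndicialEq} holds, with $g_1$ the second component of $G$.
\end{proof}

\begin{lemma}\label{Splitting}
Suppose that $u,\partial_yu\in\Ha(Q')$ and that \eqref{IndicialEq} holds. Then there is $c\in\W$, supported in $\supp(\omega\chi_\nu)$, such that $\omega\chi_\nu u-\Phi c\in xL^2_b(Q;H)$. Both $c$ and this difference depend linearly and boundedly on the data.
\end{lemma}

\begin{proof}
Let $u_1=\omega\chi_\nu u$. The commutator $[P_y(\theta),\omega]u$ lies in $L^2_b(Q';V^*)$ and vanishes near $x=0$. So $u_1$ satisfies \eqref{IndicialEq} on $\R_+\times B$ with new functions $g_0,g_1$, which are supported in $\supp(\omega\chi_\nu)$ and obey the same bounds. Put
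\[
c_1=\Psi_1u_1+\Psi_2P_2\theta u_1,\qquad c=c_1-x\Psi_2g_1 .
\]
The hypotheses give $c,\partial_yc\in L^2_b$. By \eqref{Intertwine},
\[
(\theta-\agen)c_1=\Psi_2\big(xg_0+\theta(xg_1)\big),\qquad\text{so}\qquad(\theta-\agen)c=x(\Psi_2g_0+\agen\Psi_2g_1).
\]
Hence $c\in\W$. As $c-c_1\in xL^2_b$, it remains to estimate $u_1-\Phi c_1$.

For almost every $y$ take the Mellin transform $\hat u(\zeta)=\int_0^\infty x^{-\zeta}u\,dx/x$. On $\Re\zeta=0$, the equations for $u_1$ and $c_1$ give
\[
\hat u_1-\Phi\hat c_1=R_y(\zeta)\big(\widehat{xg_0}+\zeta\,\widehat{xg_1}\big).
\]
The transforms $\widehat{xg_i}$ are holomorphic in $\Re\zeta<1$. Their $L^2$ norms on vertical lines are bounded by those on $\Re\zeta=1$, because the $g_i$ vanish for $x>1$. By Lemma~\ref{PencilLemma} and the maximum principle, $R_y$ is holomorphic in $0\le\Re\zeta\le1$ and satisfies $\|R_y(\zeta)\|_{V^*\to H}\le C(1+|\zeta|)^{-1}$ there. The Paley--Wiener theorem and integration in $y$ now give
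\[
\|x^{-1}(u_1-\Phi c_1)\|_b\le C\big(\|g_0\|_{L^2_b(V^*)}+\|g_1\|_b\big).\qedhere
\]
\end{proof}

The two lemmas together prove part (a) of Proposition~\ref{LocalProp}.

\begin{proof}[Proof of Proposition~\ref{LocalProp}\,\rm(b)]
Let $J\tau=(\Phi\tau,\Phi\agen\tau,0)\in\bV$. By the definition of $\W$,
\[
\|x^{-1}(\bD\Phi c-Jc)\|_b\le C\|c\|_\W .
\]
This gives the bound for $\bD\Phi c$. Since $\|x\bD v\|_b\le C\|\bD(xv)\|_b$, we may replace $\bp\,\bD\Phi c$ by $\bp_0Jc$ in the second estimate. Integration by parts in $y$ gives
\[
|\langle\bp_0Jc,x\bD_1v\rangle_b|\le C\big(\|c\|_b+\|\partial_yc\|_b\big)\|xv\|_b .
\]
Let $J_0:\trb\to V^*$ and $J_1:\trb\to H$ be the maps defined by the first two components of $\bp_0J$. Integration by parts in $x$ gives
\[
\langle\bp_0Jc,\bD_0v\rangle_b=\langle J_0c-J_1\theta c,v\rangle_b .
\]
For the special choice $c=x^\agen\tau$ we have $Jc=\bD_0\Phi c$, and $\Phi c$ solves the indicial equation. Therefore $J_0=J_1\agen$. For general $c$ the last expression thus equals $-\langle J_1x^{-1}(\theta-\agen)c,xv\rangle_b$, which satisfies the required bound.

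It is clear that $c\in xL_b^2$ implies $\Phi c\in xL^2_b$. For the converse, integrate $\theta(x^{-\agen}c)=x^{-\agen}(\theta-\agen)c$ from $sx$ to $x$. This gives
\[
\big\|x^{-1}\big(c(sx,y)-s^\agen c(x,y)\big)\big\|_b\le C\|c\|_\W,\qquad 1/2\le s\le1 .
\]
A function \eqref{Singular} that vanishes on an interval is zero. So $\int_{1/2}^1\|\Phi s^\agen\tau\|_H^2\,ds\ge c_0|\tau|^2$, with $c_0>0$ uniform by compactness. Together these estimates give
\begin{equation}\label{Injective}
\|x^{-1}c\|_b\le C\big(\|x^{-1}\Phi c\|_b+\|c\|_\W\big).\qedhere
\end{equation}
\end{proof}

The eigenvalues of $\agen$ have positive real part. By the Dunford integral there is $\delta>0$ such that
\begin{equation}\label{Group}
|s^\agen|+|\partial_ys^\agen|\le Cs^\delta,\qquad 0<s\le1 .
\end{equation}
If $\beta\le1$ we may also assume that $|s^{1-\agen}|\le Cs^\delta$ for these $s$.

\begin{proof}[Proof of Proposition~\ref{LocalProp}\,\rm(c)]
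Let $c^\flat=x^{-1}(\theta-\agen)c\in L^2_b$. Then $\theta(x^{-\agen}c)=x^{1-\agen}c^\flat$ is integrable for $dx/x$ with values in $L^2(B)$. So $\tau=\gamma c$ exists, and $\|\tau\|_{L^2(B)}\le C\|c^\flat\|_b$. The error $e=c-x^\agen\tau$ satisfies
\[
x^{-1}e(x)=\int_0^x(s/x)^{1-\agen}c^\flat(s)\,\frac{ds}{s}.
\]
Young's inequality gives $\|x^{-1}e\|_b\le C\|c^\flat\|_b$. Since $|x^{\agen-1}\tau|\ge C^{-1}x^{-\delta}|\tau|$, it follows that $c\in xL^2_b$ if and only if $\tau=0$.

With $s=|h|$ we have
\begin{multline*}
s^{\agen(y)}\big(\tau(y+h)-\tau(y)\big)=c(s,y+h)-c(s,y)-e(s,y+h)+e(s,y)\\
+\big(s^{\agen(y)}-s^{\agen(y+h)}\big)\tau(y+h).
\end{multline*}
The norm of the right side in $L^2(dy)$ is at most
\[
s\|\partial_yc(s,\cdot)\|_{L^2(B)}+2\|e(s,\cdot)\|_{L^2(B)}+Cs^{1+\delta}\|\tau\|_{L^2(B)} .
\]
Divide by $s$, square, and integrate against $|h|^{-q}dh$. The result is $\|\tau\|_{1-\agen}\le C\|c\|_\W$.

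For the extension, choose an even $\psi\in C_c^\infty(\{1/2<|\xi|<1\})$ with integral $1$, and set
\begin{equation}\label{Mollify}
\tau_x(y)=\int\psi(\xi)\,\tau(y+x\xi)\,d\xi,\qquad \ext\tau=\omega\,x^\agen\tau_x .
\end{equation}
If $q=0$, put $\tau_x=\tau$. Clearly $\gamma\ext\tau=\tau$. By \eqref{Group}, the terms of $\|\ext\tau\|_\W$ in which $\tau_x$ is not differentiated are bounded by $C\|\tau\|_{L^2(B)}$. The other terms are $\omega x^{\agen-1}\theta\tau_x$ and $\omega x^{\agen-1}x\partial_y\tau_x$. Each of them has the form
\[
\omega\int\tilde\psi(\xi)\,x^{\agen(y)-1}\big(\tau(y+x\xi)-\tau(y)\big)\,d\xi,
\]
with $\tilde\psi$ smooth and supported in the same annulus. Substitute $h=x\xi$, so that $|h|<x<2|h|$, and use the Cauchy--Schwarz inequality. This bounds the $L^2_b$ norm by $C\|\tau\|_{1-\agen}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{LocalProp}\,\rm(d)]
Since $c,\partial_yc\in L^2_b$, there is a sequence $\eps\to0$ along which $c(\eps,\cdot)\to0$ in $H^1(B)$. Replace $c$ by $(x/\eps)^\agen c(\eps,\cdot)$ in the region $x<\eps$. By \eqref{Group}, this changes $c$ in $\W$ by at most $C\|c(\eps,\cdot)\|_{H^1}$ plus the norm of $c$ over $x<\eps$. The new element equals $x^\agen\tau$ near $x=0$, with $\tau\in H^1$. The map $\tau\mapsto\omega x^\agen\tau$ is continuous from $H^1$ to $\W$, so we may take $\tau$ smooth.

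Now suppose that the eigenvalues of $\ngen=\agen-1$ have nonnegative real part. We remove $x^\agen\tau$ near $x=0$ by a device familiar from Tur\'an's power sum method. Let $N$ be the rank of $\trb$, and write
\[
\det\big(I-ze^{-s\ngen(y)}\big)=1-\sum_{l=1}^Na_l(s,y)z^l,\qquad s\ge0 .
\]
Then $|a_l|\le2^N$, and $\sum_la_le^{ls\ngen}=I$ by the Cayley--Hamilton theorem. The scalar function
\[
F_T(t,y)=\frac1T\sum_{l=1}^N\frac1l\,a_l(t/l,y)\,\mathbf 1_{[lT,2lT]}(t)
\]
therefore satisfies $\int e^{t\ngen}F_T\,dt=I$ and $\int|F_T|^2dt\le C/T$. With $t=-\log x$ put
\[
d_T=e^{-t}\int_0^te^{-(t-s)\ngen}F_T(s,y)\,\tau\,ds .
\]
This vanishes for $t<T$ and equals $x^\agen\tau$ for $t>2NT$. Moreover, $x^{-1}(\theta-\agen)d_T=-F_T\tau$ tends to $0$ in $L^2_b$. The quantities $e^{-s\ngen}$, $\partial_ye^{-s\ngen}$, and $\partial_ya_l$ are $O(e^{\eps s})$ for every $\eps>0$. Hence $|d_T|+|\partial_yd_T|\le Ce^{-t/2}$ uniformly in $T\ge1$. So $d_T\to0$ in $\W$, while $\omega x^\agen\tau-d_T$ vanishes near $x=0$.
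\end{proof}

\section{The Laplacian}\label{sec-Laplace}

Let $n=\dim\M$, and suppose that $f_j=\dim\Z_j\ge1$ for all $j$. Let $g$ be an iterated wedge metric. This means that in each product chart
\[
g=w^2\big(g_\Y+dx^2+x^2g_{\Z,y}+xh\big).
\]
Here $g_\Y$ and $\rho_\Z^{-2}g_{\Z,y}$ are smooth edge metrics on $\Y_j$ and $\Z$. The term $h$ is a symmetric form with smooth coefficients in $dx$, the edge covectors of $\Y_j$, and $x\rho_\Z$ times the edge covectors of $\Z$.

We work directly in $L^2=L^2(\M,g)$ with the nonnegative Laplacian $A=\Delta_g$ on functions. The form $[u,v]$ is now the Dirichlet form, and $\scrH$ is the closure of the test functions in $H^1(\M,g)$. Inequality \eqref{Coercive} holds trivially for this $\scrH$, which is no longer an edge Sobolev space if some $f_j=1$. Define $\Dom_j$ by \eqref{Filtration}. Then $\Dom_k=\rho^2H^2_e(g)$, where $H^2_e(g)$ is the edge Sobolev space based on $L^2(\M,g)$.

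Write $f=f_j$. The Friedrichs Laplacian $\Delta_{\Z,y}$ of the link has discrete spectrum \cite[Section~3]{ACM}. Put
\[
\agen=\Big(\Delta_{\Z,y}+\frac{(f-1)^2}{4}\Big)^{1/2},\qquad \Phi c=x^{-(f-1)/2}c .
\]
The fibers of the trace bundles are the sums of the eigenspaces of $\agen$ with eigenvalues in $(0,\beta_\alpha)$. We call $\Y_j$ nonresonant if $1$ is never an eigenvalue. Define $\W_j$ and $\B_j$ as before, with $w^{n-2}dv_{g_\Y}$ in place of $\m_b(\Y_j)$, so that $m_\nu=w_\nu^{n-2}$.

If $f_j=1$, we add to both $\W_j$ and $\B_j$ the summand
\[
H^1_w(\Y_j)=\big\{\tau_0:\ \tau_0/w,\ d\tau_0\in L^2(\Y_j,w^2g_\Y)\big\},
\]
on which $\Phi\tau_0=\omega\tau_0$. It corresponds to the singular function $1$, and the matching component of $\gamma_j$ is restriction to the stratum.

\begin{theorem}\label{LaplaceTheorem}
With these definitions, and with $\rho^2H_e^2(g)$ in place of $\rho H^2_e(\M;E)$, Theorems \ref{StructureTheorem} and \ref{ExactTheorem} hold for $\Delta_g$. In particular, for every iterated wedge metric,
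\[
\Dom_F(\Delta_g)=\rho^2H^2_e(g)+\sum_{f_j\le3}\Ext_j\W_j .
\]
\end{theorem}

\begin{proof}
By \eqref{Lipschitz}, $|dr_j|_g$ is bounded. So Lemma~\ref{Agmon} holds with the same proof. It remains to supply the local statements.

\emph{The case $f\ge2$.} Let $H=L^2(\Z)$, and let $V$ be the closure of $C_c^\infty(\open\Z)$ in $H^1(\Z)$, both for the wedge metric. These spaces do not depend on $y$, and the inclusion $V\subset H$ is compact. Use $\tilde u=x^{(f-1)/2}u$ as the local unknown. Over $B_\nu$ the Dirichlet form is $m_\nu$ times the integral of a positive definite form in
\[
d_\Z\tilde u,\qquad \big(\theta-\tfrac{f-1}2\big)\tilde u,\qquad x\partial_y\tilde u,
\]
with uniformly smooth coefficients. This is \eqref{LocalForm}, and the indicial family is $\agen^2-\zeta^2$. Inequality \eqref{LocalGarding} follows from the identity
\[
\big\|\big(\theta-\tfrac{f-1}2\big)\tilde u\big\|_b^2=\|\theta\tilde u\|_b^2+\tfrac{(f-1)^2}4\|\tilde u\|_b^2,\qquad \tilde u\in\Ha_c(Q).
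\]
The second relation in \eqref{LocalNorms} and the bound $\|u\|_\scrH^2\le Cm_\nu\|\bD\tilde u\|_b^2$ are immediate. So are \eqref{WeightedNorms} and the second inequality in \eqref{Sums}. The first inequality in \eqref{Sums} follows from Hardy's inequality
\[
\int_0^1|u|^2x^{f-2}dx\le C\int_0^1\big(|\partial_xu|^2+|u|^2\big)x^fdx .
\]
These are all the facts used in Sections \ref{sec-Main} and \ref{sec-Local}. If $f\ge4$, then $\agen\ge3/2$, so we can take $\beta=1$ and $\W_j=0$.

\emph{The case $f=1$.} After replacing $\Y_j$ by a finite cover, the link is a circle. Parametrize it with constant speed, so that $g_{\Z,y}=\ell(y)^2dz^2$ on $\R/2\pi\mathbb Z$. Then \eqref{LocalForm} and \eqref{LocalGarding} hold with $\bD$ replaced by
\[
\bD'u=(\partial_zu,\theta u,x\partial_yu).
\]
The matrix $\bp_0$ is block diagonal and independent of $z$. The indicial operator is $-\mu(y)(\theta^2+\ell^{-2}\partial_z^2)$ with a positive factor $\mu$. The second inequality in \eqref{Sums} holds with $V=H^1(\Z)$. The first holds with $\|\bD'u\|_b^2+\|xu\|_b^2$ in place of $\|\bD u\|_b^2$.

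The proof of Lemma~\ref{Reduction} applies with $\bD'$ in place of $\bD$. The only term that it would not control is $\bp_0\bD_1u$, and this term drops out of \eqref{Expanded} because $\bp_0$ is block diagonal. Write $u=u^0+u^\perp$, where $u^0$ is the mean over the circle. Both parts satisfy \eqref{IndicialEq}. On functions of mean zero, $\|\partial_z\phi\|_H$ is equivalent to $\|\phi\|_V$, and the indicial family is coercive on $\Re\zeta=0$. So Lemma~\ref{Splitting} applies to $u^\perp$. Parts (b) and (c) of Proposition~\ref{LocalProp} apply without change to the resulting sections $c$. We need their counterparts, and that of part (a), for the mean.

Let $g_i^0$ be the mean of $g_i$. The function $\mu\theta u^0+xg_1^0$ lies in $L^2_b$, and its $\theta$-derivative $-xg_0^0$ lies in $xL^2_b$. So it tends to $0$ as $x\to0$, and it lies in $xL^2_b$ by Hardy's inequality. Thus $v=\omega\chi_\nu u^0$ satisfies
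\[
x^{-1}\theta v,\quad xv,\quad x\partial_y^2v\ \in L^2_b .
\]
It follows that $\tau_0=v(0,\cdot)$ exists and that $v-\omega\tau_0\in xL^2_b$. Rescaling the trace inequality on the unit interval gives, for the Fourier transforms in $y$,
\[
\langle\eta\rangle^2|\hat\tau_0(\eta)|^2\le C\int_0^\infty\big(x^2\langle\eta\rangle^4|\hat v|^2+x^{-2}|\theta\hat v|^2\big)\frac{dx}x .
\]
So $\|\tau_0\|_{H^1}\le CM$, with $M$ as in Lemma~\ref{Reduction}. This replaces part (a).

Conversely, let $\tau_0\in H^1$ be supported in $|y|\le1$, and put $e=\omega(\tau_0)_x$ with the mollification \eqref{Mollify}. Since $\psi$ is even, $\hat\psi(\eta)=1+O(|\eta|^2)$. Plancherel's theorem then gives
\[
\|x^{-1}\theta e\|_b+\|x^{-1}(e-\omega\tau_0)\|_b+\sum_{l\le2}\|x\partial_y^le\|_b\le C\|\tau_0\|_{H^1}.
\]
Logarithmic cut-off functions show that $e\in\scrH$ when $\tau_0$ is smooth, and the general case follows by continuity. The difference $\bp\,\bD'e-x\bp_0\bD_1e$ lies in $xL^2_b$. The term $x\bp_0\bD_1e$ pairs only with $x\partial_yv$, so we may integrate it by parts in $y$. Hence, for test functions $v$,
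\[
|\langle\bp\,\bD'e,\bD'v\rangle_b|\le C\|\tau_0\|_{H^1}\|\bD(xv)\|_b .
\]
This replaces part (b).

Since $q=n-2$, the sum $\sum_\nu m_\nu w_\nu^{-2}\|\chi_\nu\tau_0\|_{H^1}^2$ is comparable to the squared norm of $H^1_w(\Y_j)$. For $\tau_0\in H^1_w(\Y_j)$, add up the extensions $e$ of the pieces $\chi_\nu\tau_0$. The sum differs from $\omega\tau_0$ by an element of $r_j^2L^2$. Define $\Ext_j\tau_0$ by correcting this sum with Lemma~\ref{Agmon}. The proofs of Theorems \ref{StructureTheorem} and \ref{ExactTheorem} now go through, with $\gamma$ acting as the identity and $S_j=\Ext_j$ on the new summand.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} K.~Akutagawa, G.~Carron, and R.~Mazzeo, \emph{H\"older regularity of solutions for Schr\"odinger operators on stratified spaces}, J. Funct. Anal. \textbf{269} (2015), 815--840.

\bibitem{AGR} P.~Albin and J.~Gell-Redman, \emph{The index formula for families of Dirac type operators on pseudomanifolds}, J. Differential Geom. \textbf{125} (2023), 207--343.

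\bibitem{ALMP12} P.~Albin, \'E.~Leichtnam, R.~Mazzeo, and P.~Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 241--310.

\bibitem{ALMP18} \bysame, \emph{Hodge theory on Cheeger spaces}, J. Reine Angew. Math. \textbf{744} (2018), 29--102.

\bibitem{BMNZ} C.~B\u acu\c t\u a, A.~Mazzucato, V.~Nistor, and L.~Zikatanov, \emph{Interface and mixed boundary value problems on $n$-dimensional polyhedral domains}, Doc. Math. \textbf{15} (2010), 687--745.

\bibitem{Ch} J.~Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Differential Geom. \textbf{18} (1983), 575--657.

\bibitem{CoDa} M.~Costabel and M.~Dauge, \emph{General edge asymptotics of solutions of second-order elliptic boundary value problems I, II}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 109--184.

\bibitem{Dauge} M.~Dauge, \emph{Elliptic boundary value problems on corner domains}, Lecture Notes in Math., vol.~1341, Springer, 1988.

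\bibitem{DLR} C.~Debord, J.-M.~Lescure, and F.~Rochon, \emph{Pseudodifferential operators on manifolds with fibred corners}, Ann. Inst. Fourier \textbf{65} (2015), 1799--1880.

\bibitem{GiMe} J.~Gil and G.~Mendoza, \emph{Adjoints of elliptic cone operators}, Amer. J. Math. \textbf{125} (2003), 357--408.

\bibitem{GGK} I.~Gohberg, S.~Goldberg, and M.~Kaashoek, \emph{Classes of linear operators, Vol.~I}, Birkh\"auser, 1990.

\bibitem{Grubb} G.~Grubb, \emph{A characterization of the non-local boundary value problems associated with an elliptic operator}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968), 425--513.

\bibitem{HLV} L.~Hartmann, M.~Lesch, and B.~Vertman, \emph{On the domain of Dirac and Laplace type operators on stratified spaces}, J. Spectr. Theory \textbf{8} (2018), 1295--1348.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{KrMe13} T.~Krainer and G.~Mendoza, \emph{The kernel bundle of a holomorphic Fredholm family}, Comm. Partial Differential Equations \textbf{38} (2013), 2107--2125.

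\bibitem{KrMe15} \bysame, \emph{Elliptic systems of variable order}, Rev. Mat. Iberoam. \textbf{31} (2015), 127--160.

\bibitem{KrMe18} \bysame, \emph{The Friedrichs extension for elliptic wedge operators of second order}, Adv. Differential Equations \textbf{23} (2018), 295--328; arXiv:1509.01842.

\bibitem{MaRo} V.~Maz'ya and J.~Rossmann, \emph{Elliptic equations in polyhedral domains}, Math. Surveys Monogr., vol.~162, Amer. Math. Soc., 2010.

\bibitem{NaPl} S.~Nazarov and B.~Plamenevsky, \emph{Elliptic problems in domains with piecewise smooth boundaries}, de Gruyter, 1994.

\end{thebibliography}

\end{document}
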